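\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Self-propulsion with arbitrary flux]{Steady Self-Propulsion of a Freely Rotating Rigid Body with Arbitrary Flux under Navier-Slip Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
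We study a rigid body that swims steadily in a three-dimensional Navier--Stokes liquid, driven by a thrust prescribed on its surface through a Navier-slip law. Its translational and angular velocities are unknown. The published existence theorems for this problem require a small boundary flux. We prove that for every smooth body, every Reynolds number and every sufficiently regular thrust, a steady self-propelled motion exists as soon as the slip length is below a positive threshold. No symmetry is assumed, and the flux through each boundary component is arbitrary. This solves the analogue of Leray's flux problem for a freely moving body with small slip. The main obstacle is the spin of the body, which destroys the maximum principle for the head pressure. We control the resulting Coriolis term by a Hardy--Sobolev inequality around the screw axis. We then show that it has a favorable sign in the inviscid limit, because vortex lines lie on Bernoulli surfaces.
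\end{abstract}

\tableofcontents

\section{Introduction}

A body is self-propelled if it moves through a liquid with no external force or torque acting on it, only by generating a velocity on its own surface. Ciliated microorganisms do this by tangential motion, and jet-driven swimmers by drawing in and expelling fluid. In a frame attached to the body, a steady motion of this kind solves an exterior Navier--Stokes problem in which the velocity of the body is an additional unknown \cite{GaRev}. The basic question is whether a given surface velocity, called the thrust, is compatible with any steady motion at all.

For Dirichlet conditions, Galdi \cite{Ga99} proved existence for small thrusts of zero flux. Attainability and boundary control were then studied in \cite{Sil,HST}. Ne\v casov\'a, Roy and Silvestre \cite{NRS1} treated the Navier-slip law. They require both the flux and the remaining part of the normal thrust to be small compared with the inverse Reynolds number, and they observe that slip obstructs Hopf's construction of an extension. In \cite{NRS2} the same authors returned to the Dirichlet problem and removed every size restriction except the smallness of the flux.

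The restriction on the flux is an instance of Leray's problem \cite{Leray}. Hopf's method cannot remove it in general \cite{Tak}. Korobkov, Pileckas and Russo solved Leray's problem in bounded plane and axisymmetric domains \cite{KPR15} and in exterior axisymmetric domains \cite{KPR18}; see \cite{Zh} for Lipschitz boundaries and further references. Galdi and Yamamoto \cite{GY} adapted this approach to the Navier condition in bounded plane domains, assuming that the friction dominates the curvature of the wall. They point out that their argument does not extend to three dimensions, where the head pressure of a slipping Euler flow need not be constant on the wall.

In this paper we prove existence of steady self-propelled motions with no restriction on the flux, on the size of the thrust or on the Reynolds number, for all sufficiently large friction coefficients (Theorem \ref{main}). The body may have any smooth shape and is free to translate and rotate. We are not aware of an earlier existence theorem for bodies of general shape in which the flux is unrestricted.

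The proof follows Leray's argument by contradiction. Large approximate solutions, once normalized, converge to an Euler flow, and we must rule out this limit. The natural tool is the head pressure in the body frame, $H=p+\frac12|v|^2-V\cdot v$, where $V=\xi+\omega\times x$ is the velocity of the body. At Reynolds number one it satisfies
\begin{equation}\label{intro}
\Delta H-(v-V)\cdot\nabla H=|\curl v|^2-2\omega\cdot\curl v .
\end{equation}
When $\omega=0$, this gives the one-sided maximum principle on which \cite{GW,KPR15,KPR18} rely. Three difficulties arise in our setting.

The first concerns the wall. The level-curve arguments available in two dimensions have no counterpart here, so we test \eqref{intro} with functions of $H$ up to the boundary. As in \cite{GY}, the Navier law expresses the tangential vorticity through the velocity, and this controls the boundary term. We let the friction tend to infinity, but much more slowly than the norm of the solutions. The limiting Euler flow then adheres to the body, and its head pressure is constant on each boundary component.

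The second difficulty is the spin. Since $\omega$ is unknown, it can be as large as the solution itself. The last term in \eqref{intro} then survives in the limit and has no sign. (A similar obstruction occurs for rotated self-similar profiles \cite{PV}.) We use the classical fact that in a steady Euler flow the vorticity is tangent to the level surfaces of $H$. For a function $g$ vanishing near $0$, the field $g(H)\curl v$ is therefore solenoidal, and its integral over the whole space is zero. The Coriolis term reduces to an integral over the body, which has the right sign (Lemma \ref{limitC}).

The third difficulty lies at infinity. The function $H$ contains the swirl $\omega\cdot(x\times v)$, which a finite Dirichlet integral does not force to decay. Thus it is not even clear that the Coriolis term is bounded. We use the momentum equation to trade it for terms that decay away from the screw axis, and we estimate these subquadratically (Lemma \ref{measure}). This step and the previous one are the main new ingredients. The final contradiction is a weak form of the level-set estimate of \cite{KPR15}, and needs neither a Morse--Sard theorem nor continuity of $H$.

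Section \ref{s2} describes the model and Section \ref{s3} states the result. Section \ref{s4} gives the weak formulation and constructs approximating solutions. Section \ref{s5} studies the head pressure and completes the proof.

\section{Description of the model}\label{s2}

The body $\B_0\subset\R^3$ is the union of finitely many disjoint sets $\B_1,\dots,\B_N$, which move as one rigid piece. Each $\B_j$ is the closure of a bounded domain with smooth connected boundary $\Gamma_j$. The usual case is $N=1$. The fluid fills the connected set $\Omega=\R^3\setminus\B_0$, and $n$ is the unit normal pointing out of $\Omega$. The origin is the center of mass, $m$ is the mass and $J_0$ is the inertia tensor.

We use the nondimensional model of \cite{NRS1}. The unknowns are the velocity $v$ and pressure $p$ of the fluid, and the rigid velocity $V(x)=\xi+\omega\times x$. They satisfy
\begin{equation}\label{NS}
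\left\{\begin{aligned}
&-\dv\mathbb T(v,p)+\Rey\,[(v-V)\cdot\nabla v+\omega\times v]=0,\qquad \dv v=0&&\text{in }\Omega,\\
&(v-V)\cdot n=v_*\cdot n,\qquad 2[\D(v)n]_\tau+\alpha[v-V]_\tau=\alpha[v_*]_\tau&&\text{on }\dO,\\
&v(x)\to0\quad\text{as }|x|\to\infty,\\
&\Rey\,m\,\omega\times\xi=-\int_\dO\big(\mathbb T(v,p)n-\Rey\,(v_*\cdot n)v\big),\\
&\Rey\,\omega\times J_0\omega=-\int_\dO x\times\big(\mathbb T(v,p)n-\Rey\,(v_*\cdot n)v\big).
\end{aligned}\right.
\end{equation}
Here $\D(v)$ is the symmetric gradient, $\mathbb T(v,p)=2\D(v)-p\mathbb I$, and the subscript $\tau$ denotes the tangential part. The data are the thrust $v_*$, the Reynolds number $\Rey>0$ and the friction coefficient $\alpha>0$. The slip length is $1/\alpha$.

\section{Main results}\label{s3}

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\|\cdot\|_{s,2}$ for that of $H^s(\Omega)$. Any other domain is shown as an additional subscript. Volume and surface elements are omitted. Let $\mathcal R$ be the space of rigid fields, $S=\nabla_\tau n$ the shape operator of $\dO$, and
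\[
H^{1,0}_\rho(\Omega)=\{f:\ f/\rho\in L^2(\Omega),\ \nabla f\in L^2(\Omega)\},\qquad \rho=(1+|x|^2)^{1/2}.
\]
We put $\Omega_R=\Omega\cap B_R$ and fix $R_0\ge1$ with $\B_0\subset B_{R_0/2}$. We also set $\psi_R(x)=\psi(|x|/R)$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$.

We use the following standard facts.
\begin{itemize}
\item[(F1)] If $f\in L^6(\Omega)$ and $\nabla f\in L^2(\Omega)$, then $\|f\|_6+\|f/\rho\|_2\le C\|\nabla f\|_2$. Moreover, $f$ extends to a function in $L^6(\R^3)$ with comparable Dirichlet integral. See \cite[Section II.6]{G}.
\item[(F2)] For $F\in L^{3/2}(\Omega)^3$ there is $P$ with $\|P\|_3+\|\nabla P\|_{3/2}\le C\|F\|_{3/2}$ and $\int_\Omega(\nabla P-F)\cdot\nabla\phi=0$ for all $\phi\in C_0^\infty(\overline\Omega)$. See \cite[Theorems III.1.2 and II.6.1]{G}.
\item[(F3)] Let $q\in\{3/2,2\}$ and $f\in L^q_{loc}(\overline\Omega)^3$. Let $v\in H^1_{loc}(\overline\Omega)^3$ be a weak solution of the Stokes system with force $f$ and with boundary data $v\cdot n\in H^{3/2}(\dO)$ and $2[\D(v)n]_\tau\in H^{1/2}(\dO)^3$. Then $v\in W^{2,q}_{loc}(\overline\Omega)^3$ and $p\in W^{1,q}_{loc}(\overline\Omega)$. This is the theory of \cite{AR,AACG} applied in $\Omega_R$, the data on $\partial B_R$ being supplied by interior regularity.
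\end{itemize}

\subsection{Main results}
For a thrust $v_*$ we write
\[
a=v_*\cdot n,\qquad b=[v_*]_\tau,\qquad \|v_*\|_*=\|a\|_{3/2,2,\dO}+\|b\|_{1/2,2,\dO}.
\]

\begin{theorem}\label{main}
For every $M>0$ there are constants $\alpha_0$ and $C$, depending only on $\B_0$ and $M$, with the following property. Let $\alpha\ge\alpha_0$, $a\in H^{3/2}(\dO)$, $b\in H^{1/2}(\dO)^3$ and
\[
\Rey\,\|a\|_{1/2,2,\dO}\le M .
\]
Then problem \eqref{NS} has a weak solution $(v,V)\in H^{1,0}_\rho(\Omega)^3\times\mathcal R$. It satisfies $v\in H^2_{loc}(\overline\Omega)^3$ and
\begin{equation}\label{mainest}
\|\nabla v\|_2+|\xi|+|\omega|+\alpha^{1/2}\|[v-V]_\tau\|_{2,\dO}\le C\alpha\|v_*\|_* .
\end{equation}
\end{theorem}

Since $M$ is arbitrary, every such thrust, at every Reynolds number, admits a steady self-propelled motion for all sufficiently small positive slip lengths. The fluxes $\int_{\Gamma_j}a$ may have any size and any sign. The threshold does not depend on the tangential thrust, on $m$ or on $J_0$.

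\begin{remark}
Theorem \ref{main} says that both smallness constants in the existence theorem of \cite{NRS1} can be made arbitrarily large by increasing $\alpha$. It does not contain that theorem, which covers every $\alpha>0$ for small normal data, with less regularity of $a$ and $\dO$.
\end{remark}

\begin{remark}
The threshold $\alpha_0$ comes from a compactness argument and is not explicit. We do not know whether it can be chosen independently of $M$. For small friction, a priori bounds can fail already in a plane annulus, by an example of Korobkov and Ren given in \cite{GY}. The bound \eqref{mainest} grows with $\alpha$, so the Dirichlet problem with large flux is not settled here.
\end{remark}

\section{Steady self-propelled motion in a Navier--Stokes fluid}\label{s4}

Multiplying $v$, $p$, $V$ and $v_*$ by $\Rey$ reduces \eqref{NS} and Theorem \ref{main} to the case $\Rey=1$, which we assume from now on. Our test functions are the pairs in
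\[
\mathcal C=\big\{(\varphi,\varphi_{\mathcal S})\in H^1(\Omega)^3\times\mathcal R:\ \varphi\text{ has bounded support},\ \dv\varphi=0,\ (\varphi-\varphi_{\mathcal S})\cdot n=0\text{ on }\dO\big\},
\]
with $\varphi_{\mathcal S}=\xi_\varphi+\omega_\varphi\times x$. For the approximation we add a damping term $\lambda v$ to the momentum equation.

\begin{definition}\label{defweak}
Let $\lambda\ge0$. A pair $(v,V)\in H^{1,0}_\rho(\Omega)^3\times\mathcal R$ is a weak solution with damping $\lambda$ and data $(a,b)$ if $\dv v=0$, $(v-V)\cdot n=a$ on $\dO$, and
\begin{multline}\label{weak}
2\int_\Omega\D(v):\D(\varphi)+\lambda\int_\Omega v\cdot\varphi+\alpha\int_\dO([v-V]_\tau-b)\cdot(\varphi-\varphi_{\mathcal S})\\
=-\int_\Omega\big((v-V)\cdot\nabla v+\omega\times v\big)\cdot\varphi+\int_\dO a\,v\cdot\varphi_{\mathcal S}+m(\xi\times\omega)\cdot\xi_\varphi+(J_0\omega\times\omega)\cdot\omega_\varphi
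\end{multline}
for all $(\varphi,\varphi_{\mathcal S})\in\mathcal C$. For $\lambda=0$ we call it a weak solution of \eqref{NS}.
\end{definition}

For $\lambda=0$, one integration by parts turns \eqref{weak} into the formulation of \cite{NRS1}.

Let $a\in H^{3/2}(\dO)$ and $b\in H^{1/2}(\dO)^3$. Taking $\varphi_{\mathcal S}=0$, we see that a weak solution solves a Stokes problem with force $-(v-V)\cdot\nabla v-\omega\times v-\lambda v\in L^{3/2}_{loc}$. By (F3), $\nabla v\in L^3_{loc}$, so the force is in $L^2_{loc}$. A second application of (F3) gives
\begin{equation}\label{reg}
v\in H^2_{loc}(\overline\Omega)^3,\qquad p\in H^1_{loc}(\overline\Omega).
\end{equation}
In particular, the Navier condition holds in the sense of traces.

The following Korn identity is equivalent to one used in \cite{NRS1}. We need its exact form.

\begin{lemma}\label{korn}
Let $(w,V)\in\mathcal C$ and $z=w-V$. Then
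\begin{equation}\label{kornid}
2\|\D(w)\|_2^2=\|\curl w\|_2^2+4|\omega|^2|\B_0|+\int_\dO\big(4n\cdot(\omega\times z)-2z\cdot Sz\big),
\end{equation}
and $\|\nabla w\|_2+|\xi|+|\omega|\le C(\B_0)\big(\|\D(w)\|_2+\|z\|_{2,\dO}\big)$.
\end{lemma}

\begin{proof}
For smooth fields set $\beta(f_1,f_2)=\int_\dO[n\cdot(f_1\cdot\nabla f_2)-(f_1\cdot n)\dv f_2]$. This form is symmetric, because $\curl(f_1\times f_2)$ has zero flux through $\dO$. If $w$ is smooth with bounded support, then
\[
\int_\Omega\big(\nabla w:\nabla w^\top-(\dv w)^2\big)=\beta(w,w).
\]
If $z\cdot n=0$ on $\dO$, then
\[
\beta(z,z)=-\int_\dO z\cdot Sz,\qquad \beta(z,V)=\int_\dO n\cdot(\omega\times z),\qquad\beta(V,V)=2|\omega|^2|\B_0| .
\]
The resulting identity extends by density to $w\in H^1$. Since $2|\D(w)|^2-|\curl w|^2=2\nabla w:\nabla w^\top$, we obtain \eqref{kornid}.

Young's inequality now gives $\|\curl w\|_2^2+2|\omega|^2|\B_0|\le2\|\D(w)\|_2^2+C\|z\|_{2,\dO}^2$. This bounds $\omega$, and also $\nabla w$, since $2|\nabla w|^2=2|\D(w)|^2+|\curl w|^2$. Finally, $\|V\|_{2,\dO}\le C\|\nabla w\|_2+\|z\|_{2,\dO}$, and $\|\cdot\|_{2,\dO}$ is a norm on $\mathcal R$.
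\end{proof}

\subsection{Extension of the normal component of the boundary values}
We use the extension of \cite{NRS1}. Fix $x_0$ in the interior of $\B_0$ and put
\[
\mathcal E(x)=\frac1{4\pi|x-x_0|},\qquad\sigma=\nabla\mathcal E,\qquad\Phi=\int_\dO a .
\]
The field $an-\Phi\sigma$ has zero total flux through $\dO$. It therefore has a solenoidal extension $\vartheta$, supported in $\overline{\Omega_{R_0}}$, which depends linearly and boundedly on $a\in H^{1/2}(\dO)$. Set $A=\Phi\sigma+\vartheta$, so that $\dv A=0$ and $A=an$ on $\dO$. Define
\begin{equation}\label{Q}
Q_a(w,V)=-\int_\Omega\big((w-V)\cdot\nabla A+\omega\times A\big)\cdot w+\int_\dO a\big(w\cdot V-\tfrac12|w|^2\big).
\end{equation}

\begin{lemma}\label{ext}
We have $\|A\|_{1,2}\le C\|a\|_{1/2,2,\dO}$. For $w\in L^6(\Omega)^3$ with $\nabla w\in L^2$,
\[
|Q_a(w,V)|\le C\|a\|_{1/2,2,\dO}\big(\|\nabla w\|_2+|\xi|+|\omega|\big)^2 .
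\]
If $a_k\rightharpoonup a$ in $H^{1/2}(\dO)$, $w_k\rightharpoonup w$ in $L^6$, $\nabla w_k\rightharpoonup\nabla w$ in $L^2$ and $V_k\to V$, then $Q_{a_k}(w_k,V_k)\to Q_a(w,V)$.
\end{lemma}

\begin{proof}
The field $\sigma$ commutes with rotations about $x_0$, so $V\cdot\nabla\sigma-\omega\times\sigma=V(x_0)\cdot\nabla\sigma$. Also $\sigma\in L^2$ and $\nabla\sigma\in L^q$ for all $q>1$. Hence $\nabla A\in L^{3/2}$ and $V\cdot\nabla A-\omega\times A\in L^{6/5}$, and the bounds follow from H\"older's inequality. The same estimates show that the part of the integral over $|x|>R$ is small, uniformly in $k$, when $R$ is large. The remaining terms converge because $w_k\to w$ in $L^4(\Omega_R)$ and in $L^3(\dO)$.
\end{proof}

\subsection{Approximating solutions}
The next lemma replaces the Leray--Schauder alternative. We write $z=w-V$.

\begin{lemma}\label{alt}
Let $\alpha\ge1$, $0<\lambda\le1$ and $L>0$. There are $t\in[0,1]$ and a weak solution $(w+tA,V)$, with damping $\lambda$ and data $(ta,tb)$, such that
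\begin{equation}\label{E1}
\|\nabla w\|_2^2+|\xi|^2+|\omega|^2+\alpha\|z\|_{2,\dO}^2+\lambda\|w\|_2^2\le CL^2,
\end{equation}
and at least one of the following holds:
\begin{itemize}
\item[(i)] $t=1$;
\item[(ii)] the solution satisfies
\begin{gather}
\|\curl w\|_2^2+4|\omega|^2|\B_0|+\int_\dO\big(\alpha|z|^2+4n\cdot(\omega\times z)-2z\cdot Sz\big)\le L^2,\label{E2}\\
|L^2-Q_{ta}(w,V)|\le C\big(\|a\|_{1/2,2,\dO}+\|a\|_{1/2,2,\dO}^2+\alpha^{1/2}\|b\|_{2,\dO}\big)L.\label{E3}
\end{gather}
\end{itemize}
The constant $C$ depends only on $\B_0$.
\end{lemma}

\begin{proof}
For $W=(w,V)\in\mathcal C$ let
\[
\|W\|^2=2\|\D(w)\|_2^2+\alpha\|z\|_{2,\dO}^2+\lambda\|w\|_2^2 .
\]
By Lemma \ref{korn}, this is a Hilbert norm that controls the left side of \eqref{E1}. Choose increasing finite-dimensional spaces $X_i\subset\mathcal C$ whose union contains, for every integer $R$, a dense subset of the pairs supported in $\overline{\Omega_R}$.

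For $W\in X_i$, let $\mathcal F_t(W)\in X_i$ represent the difference of the two sides of \eqref{weak}, with $v=w+tA$ and data $(ta,tb)$. Test with $W$ itself. The inertial terms of the body vanish, and $\int_\Omega((v-V)\cdot\nabla w)\cdot w=\frac t2\int_\dO a|w|^2$. Therefore
\[
(\mathcal F_t(W),W)=\|W\|^2-Q_{ta}(W)-\ell_t(W),
\]
where
\[
\ell_t(W)=-t\int_\Omega\big(2\D(A):\D(w)+\lambda A\cdot w+t(A\cdot\nabla A)\cdot w\big)+t\int_\dO(\alpha b\cdot z+ta\,A\cdot V).
\]
If $\|W\|=L$, then $|\ell_t(W)|$ is bounded by the right side of \eqref{E3}.

Since $(\mathcal F_0(W),W)=\|W\|^2$, the Brouwer degree of $\mathcal F_0$ on the ball of radius $L$ is one. Hence either $\mathcal F_1$ has a zero in this ball, or some $\mathcal F_t$ has a zero on its boundary. In the second case, \eqref{E3} holds at this zero, and so does \eqref{E2} by \eqref{kornid}.

One of the two cases occurs for infinitely many $i$. Along a subsequence, the parameters $t_i$ and the fields $V_i$ converge, and $w_i$ converges weakly in $H^1(\Omega)$. Local compactness allows us to pass to the limit in \eqref{weak}. The bounds \eqref{E1} and \eqref{E2} persist by lower semicontinuity, and \eqref{E3} persists by Lemma \ref{ext}.
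\end{proof}

\section{The head pressure of a rotating flow}\label{s5}

Theorem \ref{main} will follow from the next statement.

\begin{proposition}\label{key}
For every $M>0$ there is an integer $k_0=k_0(\B_0,M)\ge1$ with the following property. If $\alpha\ge k_0$, $0<\lambda\le1/k_0$, $\|a\|_{1/2,2,\dO}\le M$ and $0<\|v_*\|_*<\infty$, then case {\rm(ii)} of Lemma \ref{alt} cannot occur for $L=k_0\alpha\|v_*\|_*$.
\end{proposition}

We argue by contradiction. For every $k$ we then have $\alpha\ge k$, $\lambda\le1/k$, a thrust $v_*$ and a solution as in case (ii), with $L=k\alpha\|v_*\|_*$. We usually omit the index $k$. The constants $C$ are independent of $k$, while $C_k$ may depend on it. The mass and the inertia tensor play no further role.

\subsection{Large solutions and their inviscid limit}
Rename $(ta,tb,tA)$ as $(a,b,A)$ and put $\eps=1/L$. Multiply $v$, $w$ and $V$ by $\eps$ and the pressure by $\eps^2$, keeping the same letters. Thus $v=w+\eps A$. Set
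\[
u=v-V,\qquad\zeta=\curl v,\qquad K=p+\tfrac12|v|^2,\qquad H=K-V\cdot v .
\]
By \eqref{E3}, $|1-Q_a(w,V)|\le C/k$. Lemma \ref{ext} and \eqref{E1} then show that $\|a\|_{1/2,2,\dO}$, and hence $\|v_*\|_*$, is bounded below for large $k$. Since $\eps\alpha\|v_*\|_*=1/k$, we obtain
\begin{equation}\label{par}
\alpha\to\infty,\qquad\lambda\to0,\qquad\eps\alpha\big(1+\|a\|_{3/2,2,\dO}+\|b\|_{1/2,2,\dO}\big)\to0,\qquad Q_a(w,V)\to1 .
\end{equation}
From \eqref{E1} we have
\begin{equation}\label{bd}
\|\nabla v\|_2+\|v\|_6+|\xi|+|\omega|+\lambda^{1/2}\|v\|_2+\alpha^{1/2}\|u_\tau\|_{2,\dO}\le C .
\end{equation}
In particular $u_\tau\to0$ in $L^2(\dO)$, and \eqref{E2} gives
\begin{equation}\label{sharp}
\|\zeta\|_2^2+\alpha\|u_\tau\|_{2,\dO}^2+4|\omega|^2|\B_0|\le1+o(1).
\end{equation}

By \eqref{reg}, $\zeta$ and $H$ belong to $H^1_{loc}(\overline\Omega)$. The identity $u\cdot\nabla v+\omega\times v=\zeta\times u+\nabla(\frac12|v|^2-V\cdot v)$ puts the momentum equation in the form
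\begin{equation}\label{mom}
\nabla H=u\times\zeta-\eps(\curl\zeta+\lambda v).
\end{equation}
On $\dO$ we have $2[\D(u)n]_\tau=\curl u\times n+2\nabla_\tau(u\cdot n)-2Su_\tau$, and $\curl u=\zeta-2\omega$. The boundary conditions thus become
\begin{equation}\label{bc}
u\cdot n=\eps a,\qquad\zeta\times n=2\omega\times n+(2S-\alpha)u_\tau+\eps(\alpha b-2\nabla_\tau a).
\end{equation}
By \eqref{par} and \eqref{bd}, $\eps\|\zeta\times n\|_{1/2,2,\dO}\to0$. Let $\zeta^\sharp$ be an $H^1$ lifting of $\zeta_\tau$ supported in $\overline{\Omega_{R_0}}$. Then
\begin{equation}\label{lift}
\eps\|\zeta^\sharp\|_{1,2}\to0,\qquad\int_\Omega\curl\zeta\cdot\nabla\phi=\int_\Omega\curl\zeta^\sharp\cdot\nabla\phi
\end{equation}
for all $\phi\in H^1(\Omega)$ with bounded support. This is the step that requires a positive slip length.

\begin{lemma}\label{press}
The additive constant in $p$ can be chosen so that
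\[
K=K'-\eps^2\lambda\Phi\,\mathcal E,\qquad\|K'\|_3+\|\nabla K'\|_{3/2}\le C .
\]
\end{lemma}

\begin{proof}
Let $K'=K+\eps^2\lambda\Phi\mathcal E$. Since $\nabla(V\cdot v)=V\times\zeta+\curl(v\times V)$, equation \eqref{mom} reads
\begin{equation}\label{gradK}
\nabla K'=v\times\zeta+\curl(v\times V)-\eps\curl\zeta-\eps\lambda(v-\eps\Phi\sigma).
\end{equation}
The trace of $v-\eps\Phi\sigma$ has zero total flux. It therefore has a solenoidal extension $v^\sharp$, supported in $\overline{\Omega_{R_0}}$ and bounded in $H^1$. For $\phi\in C_0^\infty(\overline\Omega)$ we get $\int_\Omega\nabla K'\cdot\nabla\phi=\int_\Omega F\cdot\nabla\phi$, where
\[
F=v\times\zeta+\curl(\psi_{R_0}v\times V)-\eps\curl\zeta^\sharp-\eps\lambda v^\sharp
\]
is bounded in $L^{3/2}(\Omega)$. Let $P$ be given by (F2). Then $K'-P$ is harmonic with zero Neumann data, hence smooth up to $\dO$.

Average $\nabla(K'-P)$ against a smooth radial mollifier centered at $x$, of radius $|x|/2$. In \eqref{gradK}, move the curls onto the mollifier. Since $v\in L^6$, $\zeta\in L^2$ and $|V|\le C\rho$, the mean value property gives $|\nabla(K'-P)(x)|\le C|x|^{-1/2}$ for large $|x|$. Expanding in spherical harmonics, we find $K'-P=c+O(|x|^{-1})$, with gradient $O(|x|^{-2})$. Green's formula now shows that $K'-P$ is constant.
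\end{proof}

We pass to a subsequence along which $a\rightharpoonup\bar a$ in $H^{1/2}(\dO)$, $V\to\bar V=\bar\xi+\bar\omega\times x$, $v\rightharpoonup\bar v$ in $L^6$ and in $H^1_{loc}(\overline\Omega)$, and $H\rightharpoonup\bar H$ in $W^{1,3/2}_{loc}(\overline\Omega)$. By compactness we may also assume
\begin{equation}\label{conv}
H\to\bar H\ \text{ a.e.\ in }\Omega\text{ and in }L^{3/2}(\dO),\qquad a\to\bar a\ \text{ in }L^3(\dO).
\end{equation}
Let $\bar u=\bar v-\bar V$, $\bar\zeta=\curl\bar v$ and $F_j=\int_{\Gamma_j}\bar a$. By \eqref{bd}, \eqref{mom} and \eqref{bc},
\begin{equation}\label{euler}
\nabla\bar H=\bar u\times\bar\zeta\ \text{ in }\Omega,\qquad\bar u=0\ \text{ on }\dO .
\end{equation}
The first assertion of the next lemma goes back to \cite{KP,Am}.

\begin{lemma}\label{const}
The trace of $\bar H$ on $\Gamma_j$ is a constant $p_j$, and
\begin{equation}\label{one}
-\sum_{j=1}^Np_jF_j=1 .
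\end{equation}
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance to $\dO$. By \eqref{euler} and Hardy's inequality,
\[
\int_{\{d<s\}}|\nabla\bar H|\le s\,\|\bar u/d\|_{2,\{d<s\}}\|\bar\zeta\|_{2,\{d<s\}}=o(s)\qquad(s\to0).
\]
Hence the $L^1$ norm of $\nabla\bar H$ tends to zero on a sequence of parallel surfaces approaching $\Gamma_j$. The restrictions of $\bar H$ to these surfaces converge in $L^1$ to its trace, which is therefore constant.

By \eqref{par} and Lemma \ref{ext}, $Q_{\bar a}(\bar v,\bar V)=1$. The limit pressure $\bar p=\bar H+\bar V\cdot\bar v-\frac12|\bar v|^2$ belongs to $L^3(\Omega)$ by Lemma \ref{press}, and
\[
\bar u\cdot\nabla\bar v+\bar\omega\times\bar v+\nabla\bar p=0 .
\]
Multiply this equation by $\psi_R\bar A$, where $\bar A$ is the extension of $\bar a$, and integrate by parts. The terms containing $\nabla\psi_R$ vanish as $R\to\infty$, because $\bar A=O(|x|^{-2})$ and $\bar V\cdot\nabla\psi_R=\bar\xi\cdot\nabla\psi_R$. We obtain
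\[
\int_\Omega(\bar u\cdot\nabla\bar A+\bar\omega\times\bar A)\cdot\bar v=\int_\dO\bar p\,\bar a .
\]
Since $\bar v=\bar V$ on $\dO$, \eqref{Q} gives $1=-\int_\dO(\bar p-\frac12|\bar V|^2)\bar a=-\int_\dO\bar H\bar a$.
\end{proof}

We extend the limit to $\R^3$ by setting $\bar v=\bar V$ and $\bar H=p_j$ in $\B_j$. Then $\bar v\in H^1_{loc}(\R^3)^3$ and $\bar H\in W^{1,3/2}_{loc}(\R^3)$. Moreover $\bar\zeta=2\bar\omega$ in $\B_0$, and $\nabla\bar H=\bar u\times\bar\zeta$ almost everywhere in $\R^3$.

\subsection{An inequality for the head pressure}
We call $g:\R\to\R$ \emph{admissible} if it is bounded, nondecreasing, Lipschitz, piecewise $C^1$, and zero on some interval $[-\delta,\delta]$ with $\delta>0$. We put $G(s)=\int_0^sg$, so that $0\le G(s)\le sg(s)$. From now on, constants and the terms $o(1)$ may depend on $g$, and $k$ is large depending on $g$.

\begin{lemma}\label{head}
Let $g$ be admissible. Then $g(H)$, $G(H)$ and $g'(H)|\nabla H|^2$ belong to $L^1(\Omega)$, and
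\begin{multline}\label{headineq}
\int_\Omega g'(H)|\nabla H|^2+\int_\Omega g(H)|\zeta|^2+\alpha\int_\dO g(H)|u_\tau|^2+\int_\dO G(H)a\\
\le2\int_\Omega g(H)\,\omega\cdot\zeta+o(1)\big(1+\|\nabla g(H)\|_2\big).
\end{multline}
\end{lemma}

\begin{proof}
\emph{Step 1: a localized identity.} Taking the scalar product of \eqref{mom} with $u$, we find
\[
\dv(u\times\zeta)=\zeta\cdot\curl u-u\cdot\curl\zeta=|\zeta|^2-2\omega\cdot\zeta+\lambda u\cdot v+\eps^{-1}u\cdot\nabla H .
\]
Let $\phi\in H^1(\Omega)$ be bounded, with bounded support. Multiplying \eqref{mom} by $\nabla\phi$ and using \eqref{lift} gives
\begin{multline*}
\int_\Omega\nabla H\cdot\nabla\phi+\int_\Omega\phi\big(\eps^{-1}u\cdot\nabla H+|\zeta|^2-2\omega\cdot\zeta+\lambda u\cdot v\big)\\
=\int_\dO\phi\big(u_\tau\cdot(\zeta\times n)-\eps\lambda v\cdot n\big)-\eps\int_\Omega\curl\zeta^\sharp\cdot\nabla\phi .
\end{multline*}
By \eqref{par}, \eqref{bd} and \eqref{bc}, the sum $u_\tau\cdot(\zeta\times n)+\alpha|u_\tau|^2$ tends to zero in $L^1(\dO)$. Take $\phi=\psi_Rg(H)$ with $R>R_0$. Since $g(H)\nabla H=\nabla G(H)$ and $u\cdot n=\eps a$, we obtain
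\begin{multline}\label{local}
\int_\Omega\psi_R\Big[g'(H)|\nabla H|^2+g(H)\big(|\zeta|^2-2\omega\cdot\zeta+\lambda u\cdot v\big)\Big]\\
+\alpha\int_\dO g(H)|u_\tau|^2+\int_\dO G(H)a=T_R+e_k .
\end{multline}
Here $e_k$ is independent of $R$, $|e_k|\le o(1)(1+\|\nabla g(H)\|_{2,\Omega_{R_0}})$, and
\[
T_R=\int_\Omega G(H)\big(\Delta\psi_R+\eps^{-1}(v-\xi)\cdot\nabla\psi_R\big).
\]

\emph{Step 2: the damping term.} We have $u\cdot v=H+|v|^2-K$. The function $f=|v|^2-K'$ is bounded in $L^3$, and $|K-K'|\le\delta/4$ for large $k$. Since $|H|\ge\delta$ wherever $g(H)\ne0$, it follows that
\begin{equation}\label{damp}
g(H)\,u\cdot v\ge\tfrac12Hg(H)-C|f|\mathbf 1_{\{|f|>\delta/4\}} .
\end{equation}
The last term is bounded in $L^1(\Omega)$.

\emph{Step 3: removal of the cut-off.} Fix $k$. Young's inequality gives $2|g(H)\,\omega\cdot\zeta|\le\frac\lambda4Hg(H)+C_k|\zeta|^2$. Hence \eqref{local} and \eqref{damp} imply
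\begin{equation}\label{grow}
\int_\Omega\psi_R\Big[g'(H)|\nabla H|^2+\frac\lambda4Hg(H)\Big]\le C_k+|T_R| .
\end{equation}
Let $I(R)=\int_{\Omega_R}G(H)$. We have $G(H)\le C(|K'|+\rho^{-1}+\rho|v|)$ and $v\in L^2(\Omega)$. Therefore $I(R)\le C_kR^{5/2}$, and
\[
\frac1R\int_{R<|x|<2R}G(H)|v|\le C\big(R^{-1/2}\|v\|_2+\|v\|_{2,\{|x|>R\}}^2\big)\to0\qquad(R\to\infty).
\]
Thus $|T_R|\le C_kI(2R)/R+o(1)$ as $R\to\infty$, and \eqref{grow} yields $I(R)\le C_k(1+I(2R)/R)$. Three iterations show that $I$ is bounded. Consequently $T_R\to0$, and \eqref{grow} gives the asserted integrability.

Finally, by \eqref{damp}, the damping term in \eqref{local} is at least $-C\lambda$. Letting $R\to\infty$ proves \eqref{headineq}.
\end{proof}

\subsection{The Coriolis term}
It remains to control $\int_\Omega g(H)\,\omega\cdot\zeta$. Put
\[
\Theta=1+|V|^2,\qquad\mu=|\omega|\,\Theta^{-1/2}.
\]
We first note that
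\begin{equation}\label{HS}
\int_\Omega\mu^2|f|^3\le C\|\nabla f\|_2^3\qquad\text{if }f\in L^6(\Omega)\text{ and }\nabla f\in L^2(\Omega).
\end{equation}
This is a case of the cylindrical Hardy--Sobolev inequality \cite{BT}, and the proof is short. We may assume $\omega\ne0$. Let $r$ be the distance to the axis of the screw motion $V$. Then $|V|\ge|\omega|r$, so $\mu\le\min\{|\omega|,1/r\}$ and $\mu^2\le Cr^{-3/2}$. Let $f\in C_0^\infty(\R^3)$, with norms taken in $\R^3$. Using $\dv e_r=1/r$ and $\dv(r^{-1/2}e_r)=\frac12r^{-3/2}$, we get
\[
\int\frac{f^4}r\le4\|f\|_6^3\|\nabla f\|_2,\qquad\int\frac{|f|^3}{r^{3/2}}\le6\Big(\int\frac{f^4}r\Big)^{1/2}\|\nabla f\|_2 .
\]
Inequality \eqref{HS} follows by density and (F1).

\begin{lemma}\label{measure}
For every $\delta>0$, the measure of $\{|H|>\delta\}$ is bounded for large $k$. For every admissible $g$, the functions $g(H)$ are bounded in $H^1(\Omega)$ for large $k$.
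\end{lemma}

\begin{proof}
Let $\theta(s)=\min\{(|s|-\delta)_+,1\}$, $g(s)=\operatorname{sgn}(s)\,\theta(s)^3$ and $h=\theta(H)^2$. Then
\[
|g(H)|=h^{3/2},\qquad g'(H)|\nabla H|^2=\tfrac34|\nabla h|^2,\qquad|\nabla g(H)|\le\tfrac32|\nabla h|,\qquad G(H)\le ChH^2 .
\]
By Lemma \ref{head}, $h\in L^6$ and $X:=\|\nabla h\|_2$ is finite. Moreover, \eqref{headineq}, \eqref{bd} and \eqref{conv} give
\begin{equation}\label{X}
\tfrac34X^2\le C(1+X)+2\Big|\int_\Omega g(H)\,\omega\cdot\zeta\Big| .
\end{equation}

Consider the fields
\[
Z=\nabla\log\Theta=\frac{2V\times\omega}\Theta,\qquad Z_0=\frac{2(\omega+(\xi\cdot\omega)V)}\Theta .
\]
A direct computation, using $V\cdot\omega=\xi\cdot\omega$, gives
\[
2\omega=Z_0+Z\times V,\qquad|Z|+|Z_0|\le C\mu,\qquad\dv Z=\frac{4(|\omega|^2+(\xi\cdot\omega)^2)}{\Theta^2}.
\]
Since $\zeta\cdot(Z\times V)=Z\cdot(v\times\zeta)-Z\cdot(u\times\zeta)$, the momentum equation \eqref{mom} implies
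\begin{equation}\label{trade}
2\omega\cdot\zeta=Z_0\cdot\zeta+Z\cdot(v\times\zeta)-\eps\lambda Z\cdot v-Z\cdot\nabla H-\eps Z\cdot\curl\zeta .
\end{equation}
We multiply by $\psi_Rg(H)$, integrate the last two terms by parts, and let $R\to\infty$. The terms containing $\nabla\psi_R$ disappear, because $Z$ is bounded, $G(H)\in L^1$ and $g(H)\in L^2$.

By \eqref{HS} and $h\le1$, we have $\|\mu g(H)\|_2\le CX^{3/2}$ and $\|\mu g(H)\|_3\le CX$. Hence the first three terms of \eqref{trade} contribute at most
\[
C\|\mu g(H)\|_2\big(\|\zeta\|_2+\eps\lambda\|v\|_2\big)+C\|\mu g(H)\|_3\|v\|_6\|\zeta\|_2\le C(X^{3/2}+X).
\]

The fourth term contributes $\int_\Omega G(H)\dv Z-\int_\dO G(H)Z\cdot n$, and the boundary integral is bounded. On $\{h\ne0\}$ we have $|H|\le2|K'-V\cdot v|$ for large $k$. So $0\le G(H)\dv Z\le Ch\mu^2(|K'|^2+|v|^2)$. By H\"older's inequality and \eqref{HS}, applied to both $h$ and $v$,
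\[
\int_\Omega G(H)\dv Z\le C\Big(\int_\Omega\mu^2h^3\Big)^{1/3}\Big[\|K'\|_3^2+\Big(\int_\Omega\mu^2|v|^3\Big)^{2/3}\Big]\le CX .
\]

Since $\curl Z=0$, the fifth term contributes at most
\[
C\eps\big(\|\zeta\|_2\|\nabla g(H)\|_2+\|\zeta\times n\|_{1,\dO}\big)\le C(1+X).
\]

Inserting these bounds in \eqref{X} gives $X^2\le C(1+X^{3/2})$. Thus $\|h\|_6\le CX\le C$, and the measure of $\{|H|>2\delta\}$ is bounded. Since $\delta$ is arbitrary, the first assertion follows.

Now let $g$ be any admissible function. The set $\{g(H)\ne0\}$ has bounded measure, so $\|g(H)\|_2\le C$ and $|\int_\Omega g(H)\,\omega\cdot\zeta|\le C$. Since $|\nabla g(H)|^2\le Cg'(H)|\nabla H|^2$, \eqref{headineq} also bounds $\|\nabla g(H)\|_2$.
\end{proof}

In particular, $g(H)\rightharpoonup g(\bar H)$ in $H^1(\Omega)$. The extension of $g(\bar H)$ by the constants $g(p_j)$ belongs to $H^1(\R^3)$.

We can now compute the limit of the Coriolis term. Part of it may escape to infinity, and we handle this by a concentration-compactness argument in the spirit of \cite{Lions}.

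\begin{lemma}\label{limitC}
For every admissible $g$,
\[
\lim_{k\to\infty}2\int_\Omega g(H)\,\omega\cdot\zeta=-4|\bar\omega|^2\sum_{j=1}^Ng(p_j)|\B_j| .
\]
\end{lemma}

\begin{proof}
We restore the index and put $Y_k=g(H_k)\zeta_k$. We use twice that a solenoidal field in $L^1(\R^3)^3$ has zero integral, as one sees by testing with $x_i\psi_R$.

\emph{Step 1: the limit near the body.} The field $g(\bar H)\bar\zeta$ belongs to $L^1(\R^3)^3$. Since $\dv\bar\zeta=0$ and $\nabla\bar H=\bar u\times\bar\zeta$, its divergence is $g'(\bar H)\,\bar\zeta\cdot\nabla\bar H=0$. Therefore
\begin{equation}\label{body}
\int_\Omega g(\bar H)\bar\zeta=-\int_{\B_0}g(\bar H)\bar\zeta=-2\bar\omega\sum_jg(p_j)|\B_j| .
\end{equation}
It remains to show that $\int_\Omega Y_k\to\int_\Omega g(\bar H)\bar\zeta$.

\emph{Step 2: limits at infinity.} Let $|y_k|\to\infty$. Along a subsequence, $\zeta_k(\cdot+y_k)$ converges weakly in $L^2_{loc}$ to a solenoidal field $\zeta'\in L^2(\R^3)^3$. By Lemma \ref{measure}, we may also assume that $g(H_k)(\cdot+y_k)$ converges in $L^2_{loc}$ to some $g_\infty\in H^1(\R^3)$. Hence $Y_k(\cdot+y_k)$ converges weakly in $L^2_{loc}$ to $Y=g_\infty\zeta'\in L^1(\R^3)^3$. We claim that $\int_{\R^3}Y=0$. After a further extraction there are two cases.

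Suppose that $V_k(y_k)$ converges. Then the translates of $V_k$ converge locally uniformly. By Lemma \ref{press}, the translates of $H_k$ are bounded in $W^{1,3/2}_{loc}$. Passing to the limit in \eqref{mom}, we find $H'$ and $u'$ such that $g_\infty=g(H')$ and $\nabla H'=u'\times\zeta'$. As in Step 1, $\dv Y=0$, and the claim follows.

Suppose instead that $|V_k(y_k)|\to\infty$ and $V_k(y_k)/|V_k(y_k)|\to e$. Take the curl of the translated equation \eqref{mom} and divide by $|V_k(y_k)|$. In the limit we obtain $e\cdot\nabla\zeta'=0$ in distributions. Since $\zeta'\in L^2$, it follows that $\zeta'=0$, and so $Y=0$.

\emph{Step 3: the remainder.} Fix $\eta>0$ and any subsequence. Tile $\R^3$ by unit cubes. Call a cube \emph{heavy} if it meets $B_{R_0}$, or if it meets $\{g(H_k)\ne0\}$ in a set of measure greater than $\eta$. By Lemma \ref{measure}, the number of heavy cubes is bounded independently of $k$. On any other cube $U$,
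\[
\|g(H_k)\|_{2,U}\le\eta^{1/3}\|g(H_k)\|_{6,U}\le C\eta^{1/3}\|g(H_k)\|_{1,2,U}.
\]
By the Cauchy--Schwarz inequality, these cubes together contribute at most $C\eta^{1/3}$ to $\int_\Omega|Y_k|$, with $C$ independent of $\eta$.

Along a further subsequence, the heavy cubes split into finitely many groups of bounded diameter that move away from each other. Thus there are points $y_k^0=0,y_k^1,\dots,y_k^l$, with mutual distances tending to infinity, and a radius $T_0$, such that the balls $B_{T_0}(y_k^i)$ cover all heavy cubes. Let $Y^i$, $1\le i\le l$, be the limits given by Step 2. For $T\ge T_0$,
\[
\limsup_{k\to\infty}\Big|\int_\Omega Y_k-\int_{\Omega_T}g(\bar H)\bar\zeta-\sum_{i=1}^l\int_{B_T}Y^i\Big|\le C\eta^{1/3}.
\]
As $T\to\infty$, the last sum tends to zero. Since $\eta$ and the initial subsequence were arbitrary, $\int_\Omega Y_k\to\int_\Omega g(\bar H)\bar\zeta$. Together with \eqref{body}, this proves the lemma.
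\end{proof}

\subsection{Existence of a weak solution}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the limit inequality.} Let $[s,s+d]$ be an interval that does not contain $0$, with $d>0$, and let
\[
\gamma(y)=\min\{1,(y-s)_+/d\},\qquad c=\gamma(0)\in\{0,1\}.
\]
The function $g=\gamma-c$ is admissible, $g\ge-c$, and $g'(H)|\nabla H|^2=d\,|\nabla\gamma(H)|^2$. By \eqref{sharp},
\[
\int_\Omega g(H)|\zeta|^2+\alpha\int_\dO g(H)|u_\tau|^2\ge-c+4c|\bar\omega|^2|\B_0|-o(1).
\]
By Lemma \ref{limitC} and $g\ge-c$,
\[
2\int_\Omega g(H)\,\omega\cdot\zeta\le4c|\bar\omega|^2|\B_0|+o(1).
\]
When we insert these two estimates in \eqref{headineq}, the terms containing $\bar\omega$ cancel. By \eqref{conv}, $\int_\dO G(H)a\to\sum_jG(p_j)F_j$. Lemma \ref{measure}, lower semicontinuity and \eqref{one} then give
\begin{equation}\label{final}
d\int_{\R^3}|\nabla\gamma(\bar H)|^2\le c-\sum_jG(p_j)F_j=-\sum_jF_j\int_0^{p_j}\gamma(y)\,dy .
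\end{equation}
Recall also that $\gamma(\bar H)-\gamma(0)\in H^1(\R^3)$.

\emph{Step 2: a maximum principle.} Let $p_*=\max\{0,p_1,\dots,p_N\}$. If $s>p_*$, the right side of \eqref{final} vanishes, and so $\gamma(\bar H)=0$. Since $s>p_*$ was arbitrary, $\bar H\le p_*$ almost everywhere.

\emph{Step 3: the contradiction.} Take $s=p_*-2d$, where $d$ is so small that $0\notin[s,s+d]$. Denote the corresponding function by $\gamma_d$. It vanishes below $p_*-2d$, and the numbers $0,p_1,\dots,p_N$ are at most $p_*$. Hence $|\int_0^{p_j}\gamma_d|\le2d$, and \eqref{final} gives
\[
\int_{\R^3}|\nabla\gamma_d(\bar H)|^2\le2\sum_j|F_j| .
\]
By Sobolev's inequality, $f_d=\gamma_d(\bar H)-\gamma_d(0)$ is also bounded in $L^6(\R^3)$. By Step 2, as $d\to0$ it converges almost everywhere to
\[
f=\mathbf 1_{\{\bar H=p_*\}}-c_*,\qquad c_*=\begin{cases}1&\text{if }p_*=0,\\0&\text{if }p_*>0.\end{cases}
\]
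Thus $f\in L^6(\R^3)$ and $\nabla f\in L^2(\R^3)$. A Sobolev function with integer values is constant, so $f=0$.

If $p_*>0$, then $p_*=p_j$ for some $j$, and $f=1$ on $\B_j$. This is impossible. If $p_*=0$, then $\bar H=0$ almost everywhere, so all the $p_j$ vanish. This contradicts \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the variables of Section \ref{s4}. If $v_*=0$, take $v=V=0$. Otherwise let $\alpha_0=k_0$ be given by Proposition \ref{key}, and put $L=k_0\alpha\|v_*\|_*$.

For each $\lambda\in(0,1/k_0]$, case (i) of Lemma \ref{alt} must hold. We obtain weak solutions $(w_\lambda+A,V_\lambda)$, with damping $\lambda$ and data $(a,b)$, that satisfy \eqref{E1}. Along a sequence $\lambda\to0$, we have $V_\lambda\to V$, $\nabla w_\lambda\rightharpoonup\nabla w$ in $L^2(\Omega)$, and $w_\lambda\to w$ weakly in $L^6(\Omega)$ and strongly in $L^4_{loc}(\overline\Omega)$.

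The test functions have bounded support, so we may pass to the limit in \eqref{weak}. By (F1), $v=w+A$ belongs to $H^{1,0}_\rho(\Omega)^3$, and $(v,V)$ is a weak solution of \eqref{NS}. Its regularity is given by \eqref{reg}. Estimate \eqref{mainest} follows from \eqref{E1} and Lemma \ref{ext}.
\end{proof}

\end{document}
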